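\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{tab}{Table}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\tRic}{\mathop{\widetilde{\rm Ric}}\nolimits}

\begin{document}

\begin{frontmatter}

\title{Weak curvature tensors and the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

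\begin{abstract}
For a subalgebra $\h\subset\so(n)$, let $\PP(\h)$ be the space of linear maps $\Real^n\to\h$ that satisfy the cyclic identity arising in Lorentzian holonomy theory. Galaev computed these spaces case by case and deduced that, for irreducible $\h$, they are spanned by contractions of algebraic curvature tensors with vectors. We derive both results from one identity for the Casimir operator of $\Real^n\otimes\h$. The contraction theorem is proved first, with no classification, and the table of the spaces $\PP(\h)$ is then read off from highest weights. The argument also gives a direct proof of Leistner's theorem that every weak Berger subalgebra of $\so(n)$ is a Berger algebra.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Suppose that the holonomy algebra of a Lorentzian manifold of dimension $n+2$ preserves an isotropic line. Then it lies in $(\Real\oplus\so(n))\ltimes\Real^n$ and has a projection $\h\subset\so(n)$. The curvature tensor of the manifold has a component in the space of \emph{weak curvature tensors}
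$$\PP(\h)=\{P:\Real^n\to\h\ \text{linear}\mid (P(x)y,z)+(P(y)z,x)+(P(z)x,y)=0\ \text{for all } x,y,z\},$$
see \cite{Gal05,Leistner}. The contraction $\tRic(P)=\sum_iP(e_i)e_i$, taken over an orthonormal basis, splits this space as
$$\PP(\h)=\PP_0(\h)\oplus\PP_1(\h),$$
where $\PP_0(\h)=\ker\tRic$ and $\PP_1(\h)$ is the orthogonal complement.

Leistner \cite{Leistner} classified the \emph{weak Berger algebras}, i.e.\ the subalgebras $\h\subset\so(n)$ spanned by the values of the elements of $\PP(\h)$, and found that they are the Riemannian holonomy algebras. Galaev \cite{Gal10} determined $\PP_0(\h)$ and $\PP_1(\h)$ for all irreducible Riemannian holonomy algebras. His proof goes through the list of symmetric Berger algebras, decomposes $\Real^n\otimes\h$, partly by computer, and tests the summands. Combining the outcome with the results of \cite{Al,Leistner}, he showed that for irreducible $\h$ and $n\geq4$ the spaces $\PP_0(\h)$ and $\PP_1(\h)$ are obtained by contracting Ricci-flat and invariant curvature tensors, respectively, with vectors. In \cite{Gal12} he asked for direct proofs of this theorem and of Leistner's. That paper treats the semisimple non-simple algebras of real type by Tanaka prolongation, and it treats $\PP_1(\h)$ for simple algebras of real type when the highest weight has at most two non-zero labels. We know of no direct proof in general.

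Here we give one. Let $B$ be the mixed term of the Casimir operator of $\Real^n\otimes\h$, and let $bP$ be the cyclic sum in the definition of $\PP(\h)$. A short calculation gives
$$\langle BP,P\rangle=|P|^2-|bP|^2-|\tRic(P)|^2$$
for every subalgebra $\h$. So $\PP_0(\h)$ is the eigenspace of $B$ for the largest value that an eigenvalue could take. It is therefore generated by products of highest vectors, and each such product is the contraction of an explicit curvature tensor. On $\PP_1(\h)$ the Casimir operator is the same scalar as on $\Real^n$, and the same calculation determines $P$ in terms of $\tRic(P)$.

The tools are not new. The operator $B$ is, up to sign, the conformal weight operator of Fegan and Gauduchon \cite{Fegan,Gauduchon}, which Semmelmann and Weingart \cite{SW} studied for holonomy algebras. For $\h=\so(n)$ the identity above is the algebra behind the Weitzenb\"ock formula on 2-forms. Detecting the highest component of a tensor product by the Casimir operator is the idea of Kostant's quadratic equations for a highest weight orbit, see \cite{Lich}. The equivalence following \eqref{bianchi}, and the curvature tensor attached to a highest root vector of rank two, appear in \cite[Section 5]{Gal10}; we prove both again. What we add is the use of the identity for an arbitrary $\h$, which disposes of all the other summands of $\Real^n\otimes\h$ at once.

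The results are stated in Section \ref{secres}. Section \ref{secexpl} proves the two propositions on which the theorem rests, and Section \ref{seccomp} derives the table.

\section{Preliminaries: curvature tensors and Casimir operators}\label{secprel}

Let $V=\Real^n$, with orthonormal basis $e_1,\dots,e_n$. We identify $\Lambda^2V$ with $\so(n)$ by $(x\wedge y)z=(x,z)y-(y,z)x$, and both with 2-forms. The inner product $\langle A,A'\rangle=-\frac12\tr AA'$ satisfies $\langle A,x\wedge y\rangle=(Ax,y)$. Fix a subalgebra $\h\subset\so(n)$ and an orthonormal basis $X_a$ of $\h$. The orthogonal projection $\pr_\h:\so(n)\to\h$ is $\h$-equivariant, and
$$\pr_\h(x\wedge y)=\sum_a(X_ax,y)X_a.$$
We regard $v\otimes A\in V\otimes\h$ as the map $x\mapsto(v,x)A$. For $P\in V\otimes\h$ put
$$bP(x,y,z)=(P(x)y,z)+(P(y)z,x)+(P(z)x,y),\qquad \tRic(P)=\sum_iP(e_i)e_i.$$
Thus $bP$ is the 3-form $\sum_ie_i\wedge P(e_i)$, and $\PP(\h)=\ker b$. The equivariant map $\tRic$ is injective on $\PP_1(\h)$. Hence, for irreducible $\h$, the module $\PP_1(\h)$ is zero or isomorphic to $V$.

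The space $\R(\h)$ of \emph{curvature tensors} consists of the linear maps $R:\Lambda^2V\to\h$ with $R(x,y)z+R(y,z)x+R(z,x)y=0$. They have the pair symmetry $(R(x,y)z,u)=(R(z,u)x,y)$. For any $R:\Lambda^2V\to\h$ with this symmetry,
\begin{equation}\label{bianchi}
b\big(R(\cdot,u)\big)(x,y,z)=\big(R(x,y)z+R(y,z)x+R(z,x)y,\,u\big).
\end{equation}
So such a map belongs to $\R(\h)$ if and only if $R(\cdot,u)\in\PP(\h)$ for all $u$. In particular there is an equivariant map
$$\tau:V\otimes\R(\h)\to\PP(\h),\qquad\tau(u\otimes R)=R(\cdot,u).$$
The Ricci tensor $\Ric(R)(x,y)=\tr(z\mapsto R(x,z)y)$ satisfies
\begin{equation}\label{ricci}
\Ric(R)(u,y)=\big(\tRic(R(\cdot,u)),y\big).
\end{equation}
Let $\R_0(\h)$ be the kernel of $\Ric$, and let $\R_1(\h)$ be the space of $\h$-invariant elements of $\R(\h)$. One calls $\h$ a \emph{Berger algebra} if it is spanned by the values of the elements of $\R(\h)$, and a \emph{symmetric Berger algebra} if in addition $\R(\h)=\R_1(\h)$.

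By the classical results of Berger and Alekseevsky \cite{Ber,Al,Besse}, an irreducible Riemannian holonomy algebra is either a symmetric Berger algebra or one of $\so(n)$, $\un(m)$, $\su(m)$, $\syp(m)\oplus\syp(1)$, $\syp(m)$, $G_2$, $\spin(7)$. This tells us that the table below has no missing rows. It is not used to prove Theorem \ref{main} or any row of the table.

For an $\h$-module $M$ let $C_M=-\sum_aX_a^2$ be the Casimir operator. On an orthogonal module it is symmetric and non-negative. We have
\begin{equation}\label{casimir}
C_{V\otimes\h}=C_V\otimes1+1\otimes C_\h+2B,\qquad B=-\sum_aX_a\otimes\ad X_a,
\end{equation}
and $B$ is symmetric. If $V$ is irreducible, then the symmetric operator $C_V$ is a scalar, equal to $2\dim\h/n$ by taking the trace.

Complexifications are marked by the subscript $\Co$, and all forms are extended complex multilinearly. Choose a Cartan subalgebra $\mathfrak t\subset\h$ and positive roots, with half-sum $\rho$. Weights carry the inner product dual to the form $\frac12\tr HH'$ on $i\mathfrak t$. Write $V_\mu$ for the irreducible complex module of highest weight $\mu$. We use two standard facts \cite[Chapter V]{Knapp}.
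\begin{itemize}
\item[(a)] The Casimir operator acts on $V_\mu$ as $c(\mu)=(\mu,\mu+2\rho)$.
\item[(b)] The product $V_\Lambda\otimes V_\delta$ contains $V_{\Lambda+\delta}$ exactly once. This \emph{Cartan component} is generated by the product of the highest vectors. Every other component has highest weight $\Lambda+\delta-\nu$, where $\nu$ is a non-zero sum of positive roots.
\end{itemize}

\section{Main result}\label{secres}

The following table and theorem are the results of \cite{Gal10}. In the table, $V_\mu$ stands for a real form of the complex module $V_\mu$, the $\pi_i$ are fundamental weights, and complex tensor spaces are viewed as real modules. The subscript $0$ on a tensor space means the trace-free part.

\begin{tab}\label{tabP} Weak curvature tensors of the irreducible Riemannian holonomy algebras.
$$\begin{array}{|c|c|c|c|}\hline
\h\subset\so(n)&\PP_1(\h)&\PP_0(\h)&\dim_\Real\PP_0(\h)\\\hline
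\so(2)&\Real^2&0&0\\
\so(3)&\Real^3&V_{4\pi_1}&5\\
\so(4)&\Real^4&V_{3\pi_1+\pi_1'}\oplus V_{\pi_1+3\pi_1'}&16\\
\so(n),\ n\geq5&\Real^n&V_{2\epsilon_1+\epsilon_2}&\frac13(n-2)n(n+2)\\
\un(m),\ n=2m\geq4&\Real^n&(\odot^2(\Co^m)^*\otimes\Co^m)_0&m(m-1)(m+2)\\
\su(m),\ n=2m\geq4&0&(\odot^2(\Co^m)^*\otimes\Co^m)_0&m(m-1)(m+2)\\
\syp(m)\oplus\syp(1),\ n=4m\geq8&\Real^n&\odot^3(\Co^{2m})^*&\frac43m(m+1)(2m+1)\\
\syp(m),\ n=4m\geq8&0&\odot^3(\Co^{2m})^*&\frac43m(m+1)(2m+1)\\
G_2\subset\so(7)&0&V_{\pi_1+\pi_2}&64\\
\spin(7)\subset\so(8)&0&V_{\pi_2+\pi_3}&112\\
\text{symmetric Berger algebra},\ n\geq4&\Real^n&0&0\\\hline
\end{array}$$
\end{tab}

Two points differ from the table in the arXiv version of \cite{Gal10}. First, in the unitary and symplectic rows the modules are the same, but we have corrected their dimensions, printed there as $m^2(m-1)$ and $\frac13m(m+1)(m+2)$. Second, we write the weight for $\so(n)$ in the usual coordinates $\epsilon_i$. It equals $\pi_1+\pi_2$ for $n\geq7$, whereas it is $\pi_1+2\pi_2$ for $n=5$ and $\pi_1+\pi_2+\pi_3$ for $n=6$.

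\begin{theorem}\label{main}
Let $\h\subset\so(n)$ be an irreducible subalgebra. Then $\tau:\Real^n\otimes\R(\h)\to\PP(\h)$ is surjective, and $\tau(\Real^n\otimes\R_1(\h))=\PP_1(\h)$. If $n\neq3$, then also $\tau(\Real^n\otimes\R_0(\h))=\PP_0(\h)$.
\end{theorem}

{\bf Proof.} Proposition \ref{propP1} below gives the statement on $\PP_1(\h)$. Proposition \ref{propP0} gives the statement on $\PP_0(\h)$ and shows that, for every $n$, this space lies in the image of $\tau$. Hence $\tau$ is surjective. \qed

\medskip
The next statement contains Leistner's theorem \cite{Leistner} in its algebraic form. The reduction to the irreducible case is the usual one from \cite{Gal05,Leistner}.

\begin{corollary}
The map $\tau$ is surjective for every subalgebra $\h\subset\so(n)$. In particular, every weak Berger subalgebra of $\so(n)$ is a Berger algebra.
\end{corollary}

{\bf Proof.} We use induction on $n$. By the theorem we may assume that $V=V'\oplus V''$ is an orthogonal sum of non-zero invariant subspaces. Let $P\in\PP(\h)$. For $x\in V'$ and $y,z\in V''$ the cyclic identity reduces to $(P(x)y,z)=0$. So $P(V')$ lies in $\h'=\h\cap\so(V')$, and $P|_{V'}\in\PP(\h')$. Likewise $P|_{V''}\in\PP(\h'')$, where $\h''=\h\cap\so(V'')$. Extension by zero embeds $\R(\h')$ and $\R(\h'')$ in $\R(\h)$, so the induction hypothesis puts $P$ in the image of $\tau$. In particular, each value of $P$ is a sum of values of curvature tensors. \qed

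\section{The explicit form of the elements of $\PP(\h)$}\label{secexpl}

Everything follows from one formula for the operator $B$ of \eqref{casimir}.

\begin{lemma}\label{key}
For every subalgebra $\h\subset\so(n)$ and every $P\in V\otimes\h$,
\begin{equation}\label{B}
(BP)(x)=P(x)-\pr_\h\big(bP(x,\cdot,\cdot)+x\wedge\tRic(P)\big).
\end{equation}
Consequently all eigenvalues of $B$ are at most $1$, and $\PP_0(\h)=\ker(B-1)$.
\end{lemma}

{\it Proof.} Write $P=\sum_ie_i\otimes P_i$, where $P_i=P(e_i)$. Since $\pr_\h$ commutes with $\ad P_i$,
$$(BP)(x)=\sum_{a,i}(X_ax,e_i)[X_a,P_i]=\pr_\h\sum_i[x\wedge e_i,P_i]=\pr_\h\Big(\sum_ie_i\wedge P_ix-x\wedge\tRic(P)\Big).$$
The value of the 2-form $\sum_ie_i\wedge P_ix$ on $y,z$ is
$$(P(y)x,z)-(P(z)x,y)=(P(x)y,z)-bP(x,y,z).$$
This proves \eqref{B}. Now put $x=e_i$, take the inner product with $P_i$ and sum over $i$. The result is
$$\langle BP,P\rangle=|P|^2-|bP|^2-|\tRic(P)|^2,$$
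where $|bP|^2=\sum_{i<j<k}bP(e_i,e_j,e_k)^2$. Thus the symmetric operator $1-B$ is non-negative, and its kernel is $\ker b\cap\ker\tRic=\PP_0(\h)$. \qed

\medskip
From now on $\h\subset\so(n)$ is irreducible. As $C_\h$ is non-negative, we may define
$$R_\h(x,y)=\big(1+\tfrac12C_\h\big)^{-1}\pr_\h(x\wedge y).$$
This map $\Lambda^2V\to\h$ is $\h$-invariant. It has the pair symmetry because $C_\h$ is symmetric.

\begin{proposition}\label{propP1}
We have $\tau(V\otimes\R_1(\h))=\PP_1(\h)$. In particular, $\PP_1(\h)\simeq V$ if $\R_1(\h)\neq0$, and $\PP_1(\h)=0$ otherwise. Every $P\in\PP_1(\h)$ satisfies $P=R_\h(\cdot,\tRic(P))$.
\end{proposition}

{\it Proof.} Let $U\subset\PP(\h)$ be a submodule isomorphic to $V$, and let $P\in U$. The operator $C_{V\otimes\h}$ acts on $U$ as the scalar $C_V$, so \eqref{casimir} gives $BP=-\frac12C_\h\circ P$. Substitute this and $bP=0$ in \eqref{B}:
\begin{equation}\label{P1}
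\big(1+\tfrac12C_\h\big)P(x)=\pr_\h\big(x\wedge\tRic(P)\big),\qquad\text{i.e.}\qquad P=R_\h(\cdot,\tRic(P)).
\end{equation}
Hence $\tRic:U\to V$ is injective, and so bijective. It follows that $U=\{R_\h(\cdot,u)\mid u\in V\}$, so there is at most one such submodule $U$. If there is one, then $\tRic$ does not vanish on $\PP(\h)$, so $\PP_1(\h)\simeq V$, and therefore $U=\PP_1(\h)$.

If $0\neq R\in\R_1(\h)$, then $\tau(V\otimes R)$ is a submodule isomorphic to $V$, so it equals $\PP_1(\h)$. Conversely, let $\PP_1(\h)\neq0$. Taking $U=\PP_1(\h)$, we see that $R_\h(\cdot,u)\in\PP(\h)$ for all $u$. By \eqref{bianchi}, $R_\h$ is then a non-zero element of $\R_1(\h)$. \qed

\medskip
To describe $\PP_0(\h)$, decompose $V_\Co=\bigoplus_jW_j$ and $\h_\Co=\bigoplus_k\h_k$ into irreducible $\h_\Co$-modules, with highest weights $\Lambda_j$ and $\delta_k$. Since $V$ is irreducible, $V_\Co$ is either $W_1$ or $W_1\oplus\overline{W_1}\simeq W_1\oplus W_1^*$. Each $\h_k$ is either a simple ideal with highest root $\delta_k$, or a central line with $\delta_k=0$.

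\begin{proposition}\label{propP0}
The module $\PP_0(\h)_\Co$ is the direct sum of the Cartan components $V_{\Lambda_j+\delta_k}\subset W_j\otimes\h_k$ over the pairs $(j,k)$ with $(\Lambda_j,\delta_k)=1$. The space $\PP_0(\h)$ lies in the image of $\tau$, and for $n\neq3$ it equals $\tau(V\otimes\R_0(\h))$.
\end{proposition}

{\it Proof.} Fix $j,k$ and write $\Lambda=\Lambda_j$, $\delta=\delta_k$. By \eqref{casimir} and fact (a), the operator $B$ acts on a component $V_\mu\subset W_j\otimes\h_k$ as the scalar $\frac12(c(\mu)-c(\Lambda)-c(\delta))$. On the Cartan component this scalar is $(\Lambda,\delta)$. On any other component it is strictly smaller, since for $\mu=\Lambda+\delta-\nu$ as in (b),
$$c(\Lambda+\delta)-c(\mu)=(\nu,\Lambda+\delta+\mu+2\rho)>0.$$
By Lemma \ref{key}, $(\Lambda,\delta)\leq1$. So the eigenvalue $1$ can occur only on the Cartan component, and it does so exactly when $(\Lambda,\delta)=1$. As $\PP_0(\h)=\ker(B-1)$, the first statement follows.

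Thus $\PP_0(\h)_\Co$ is generated by elements $v\otimes A$, where $v\in W_j$ and $A\in\h_k$ are highest vectors and $(\Lambda,\delta)=1$. For such an element $v\wedge A=b(v\otimes A)=0$, so $A=v\wedge w$ for some $w\in V_\Co$ independent of $v$. Replacing $w$ by its component of weight $\delta-\Lambda$, we may assume that it has this weight. Next,
$$0=\tRic(v\otimes A)=Av=(v,v)w-(w,v)v,$$
so $(v,v)=(v,w)=0$. Put
$$R(x,y)=(Ax,y)A.$$
The Bianchi sum of $R$ is an alternating trilinear map that depends on its arguments only through the two linear forms $(v,\cdot)$ and $(w,\cdot)$. Hence it vanishes, and $R\in\R(\h)_\Co$. Choose $u\in V_\Co$ with $(v,u)=0$ and $(w,u)=1$. Then
$$R(\cdot,u)=v\otimes A,\qquad\Ric(R)(x,y)=(Ax,Ay)=(w,w)(v,x)(v,y).$$
The image of $\tau$ is a submodule, so the first equality shows that it contains $\PP_0(\h)$. By \eqref{ricci} we have $\tau(V\otimes\R_0(\h))\subset\PP_0(\h)$. By the second equality, the reverse inclusion will follow once we show that $(w,w)\neq0$ forces $n=3$.

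Suppose that $(w,w)\neq0$. Then $w$ has weight zero, so $\Lambda=\delta\neq0$, the ideal $\h_k$ is simple, and $W_j\simeq\h_k$. As $A$ has rank two on $V_\Co$, the rank of $\ad A$ on $\h_k$ is at most two. The image of $\ad A$ contains $A$ and the coroot of $\delta$. Unless $\h_k\simeq\spl(2,\Co)$, there is a root $\alpha\neq-\delta$ with $(\alpha,\delta)<0$, and then the image also contains the root space of $\alpha+\delta$. Therefore $\h_k\simeq\spl(2,\Co)$, the module $W_j$ has dimension $3$, and $A$ has rank two already on $W_j$. On $W_j\oplus W_j^*$ its rank would be four. Thus $V_\Co=W_j$ and $n=3$. \qed

\section{Computation of the spaces $\PP(\h)$}\label{seccomp}

We now prove Table \ref{tabP}.

\medskip
{\bf Symmetric Berger algebras.} By definition $\R(\h)=\R_1(\h)\neq0$. Theorem \ref{main} gives $\PP(\h)=\tau(V\otimes\R_1(\h))=\PP_1(\h)\simeq V$, and so $\PP_0(\h)=0$.

\medskip
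{\bf The column $\PP_0(\h)$.} We have to find the pairs with $(\Lambda_j,\delta_k)=1$. Central summands have $\delta_k=0$ and contribute nothing, which settles $\so(2)$. For a simple ideal with highest root $\delta$, let $H$ be the coroot of $\delta$, viewed as an operator on $\Co^n$. Our normalization gives $\frac12\tr H^2=4/(\delta,\delta)$. Hence
$$(\delta,\delta)=\frac{8}{\tr H^2},\qquad(\Lambda_j,\delta)=\frac{4\Lambda_j(H)}{\tr H^2},$$
and $\Lambda_j(H)$ is the largest eigenvalue of $H$ on $W_j$.

For $\so(3)$ the non-zero eigenvalues of $H$ are $\pm2$, so $(\Lambda,\delta)=1$. For the ideal $\syp(1)$ of $\syp(m)\oplus\syp(1)$ all $4m$ eigenvalues are $\pm1$, so $(\Lambda,\delta)=1/m$, and this ideal contributes nothing when $m\geq2$. For each of the remaining simple ideals, the non-zero eigenvalues of $H$ on $\Co^n$ are $1,1,-1,-1$, and $1$ occurs on every $W_j$. This is seen from the weights:
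$$\begin{array}{|c|c|c|}\hline
\text{ideal}&\text{non-zero weights on }\Co^n&\delta\\\hline
\so(n),\ n\geq5&\pm\epsilon_i&\epsilon_1+\epsilon_2\\
\text{the two ideals of }\so(4)&\pm\epsilon_1,\ \pm\epsilon_2&\epsilon_1\pm\epsilon_2\\
\su(m)&\epsilon_i\text{ on }\Co^m,\ -\epsilon_i\text{ on }(\Co^m)^*&\epsilon_1-\epsilon_m\\
\syp(m)&\pm\epsilon_i\text{ on each of two copies of }\Co^{2m}&2\epsilon_1\\
G_2&\text{the six short roots}&\text{a long root}\\
\spin(7)&\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)&\epsilon_1+\epsilon_2\\\hline
\end{array}$$
In these cases $(\delta,\delta)=2$ and $(\Lambda_j,\delta)=1$ for every $j$. By Proposition \ref{propP0}, $\PP_0(\h)_\Co$ is the sum of the corresponding modules $V_{\Lambda_j+\delta}$.

For $\so(n)$, $G_2$ and $\spin(7)$ these are the entries of Table \ref{tabP}. For $\su(m)$ and $\un(m)$ we obtain $(\odot^2(\Co^m)^*\otimes\Co^m)_0$ together with its conjugate. For $\syp(m)$ and $\syp(m)\oplus\syp(1)$ we obtain $\odot^3\Co^{2m}\otimes\Co^2$, with $\syp(1)$ acting on the second factor. These are the complexifications of the real modules in the table, whose real dimensions are $2\big(m\binom{m+1}2-m\big)$ and $2\binom{2m+2}3$. The other dimensions follow from Weyl's formula.

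\medskip
{\bf The column $\PP_1(\h)$.} The curvature tensors of $S^n$, $\Co P^m$ and $\mathbb HP^m$ are non-zero elements of $\R_1(\h)$ for $\h=\so(n)$, $\un(m)$ and $\syp(m)\oplus\syp(1)$, respectively. For these algebras Proposition \ref{propP1} gives $\PP_1(\h)\simeq\Real^n$.

Finally, let $\h$ be $\su(m)$, $\syp(m)$, $G_2$ or $\spin(7)$. Then $\h$ is simple and $(\delta,\delta)=2$, so $C_\h=c(\delta)=2h^\vee$, where $h^\vee=1+\rho(H)$ is the dual Coxeter number. Suppose that $0\neq P\in\PP_1(\h)$, and put $r=\tRic(P)\neq0$. Applying $\tRic$ to the first equation in \eqref{P1} gives
$$(1+h^\vee)\,r=\sum_{a,i}(X_ae_i,r)X_ae_i=C_Vr=\frac{2\dim\h}{n}\,r.$$
For the four algebras, $1+h^\vee$ equals $m+1$, $m+2$, $5$, $6$, whereas $2\dim\h/n$ equals $m-\frac1m$, $m+\frac12$, $4$, $\frac{21}4$. This contradiction shows that $\PP_1(\h)=0$ and completes the proof of Table \ref{tabP}.

\end{document}
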